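\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Ad}{\mathbb A}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\mb}{\mathbf}
\newcommand{\mf}{\mathfrak}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{Completions, unipotent units, and conjugacy separability of solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Polycyclic groups are conjugacy separable, but it has been known since 1973 that finitely generated metabelian groups and finitely generated solvable groups of rational matrices need not be. We give a necessary and sufficient condition for conjugacy separability in each of these two classes. For metabelian groups it is the finite generation of certain abelian groups of finite rank. For rational matrix groups it is a linear condition on certain invariant $p$-adic subspaces. In both classes, a conjugacy class is profinitely closed exactly when the corresponding centralizer is dense in the profinite centralizer. We also show that an algorithm recognizing conjugacy separability among finitely presented metabelian groups would solve Hilbert's tenth problem over $\Q$.
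\end{abstract}

\tableofcontents

\section{Introduction}

A group is \emph{conjugacy separable} if any two non-conjugate elements remain non-conjugate in some finite quotient. Equivalently, every conjugacy class is closed in the profinite topology. Remeslennikov \cite{Rem69} and Formanek \cite{For} proved that virtually polycyclic groups have this property. There are two other classical families of residually finite solvable groups: the finitely generated metabelian groups \cite{Hall}, and the finitely generated virtually solvable subgroups of $\GL_n(\Q)$. The latter are exactly the finitely generated residually finite virtually solvable groups of finite rank (see \cite{LR}).

Conjugacy separability can fail in both families. Examples were found in 1973 by Wehrfritz \cite{Weh} and, for metabelian groups, also by Kargapolov and Timoshenko. Positive results are known for particular constructions, including free metabelian groups \cite{RS}, wreath products of finitely generated abelian groups \cite{Rem71}, and ascending HNN extensions of finitely generated abelian groups \cite{Sok}. To our knowledge, the problem of determining which members of the two families are conjugacy separable has remained open. We solve it here, one conjugacy class at a time.

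The first theorem describes what the two families have in common. We write $\widehat G$ for the profinite completion of $G$.

\begin{thm}\label{thm:main}
Let $G$ be a finitely generated group which is either metabelian or a virtually solvable subgroup of $\GL_n(\Q)$. For $g\in G$, the following are equivalent:
\begin{enumerate}[(a)]
\item the class $g^G$ is closed in the profinite topology of $G$;
\item the closure of $g^G$ in $G$ contains only finitely many conjugacy classes;
\item $C_G(g)$ is dense in $C_{\widehat G}(g)$;
\item $g^K$ is closed for every finite index subgroup $K$ of $G$.
\end{enumerate}
\end{thm}

In any finitely generated residually finite group, (d) is equivalent to the conjunction of (a) and (c); see Minasyan \cite{Min}. The content of Theorem \ref{thm:main} is that here each of (a), (b), and (c) suffices by itself. We prove this by finding an algebraic criterion in each family.

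Suppose first that $A$ is an abelian normal subgroup of $G$ with $Q=G/A$ abelian. For $g\in G$, the abelian group $M_g=\langle g\rangle A/[A,g]$ is a $\Z Q$-module under conjugation. Let $\bar g$ be the image of $g$ in $M_g$, and set
\[R_g=\Z Q/\operatorname{Ann}(\bar g).\]
Let $\Gamma_g$ be the image of $Q$ in $R_g^\times$, and let $U_g$ consist of the $u\in\Gamma_g$ for which $u-1$ is nilpotent. Such a unit has a logarithm in $R_g\otimes\Q$. We define $\Lambda_g$ to be the intersection of the image of $R_g$ with the $\Q$-span of $\log U_g$. It is a torsion-free abelian group whose rank is at most that of $Q$.

\begin{thm}\label{thm:met}
Let $G$ be finitely generated and metabelian. Each of (a)--(d) holds if and only if $\Lambda_g$ is finitely generated. More precisely, the conjugacy classes in the closure of $g^G$ are in bijection with the finite direct sum of Pr\"ufer groups
\[\bigoplus_p(\Q_p/\Z_p)^{d_p},\qquad d_p=\operatorname{rank}\Lambda_g-\dim_{\mathbb F_p}\Lambda_g/p\Lambda_g.\]
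\end{thm}

Now let $G\leq\GL_n(\Q)$ be finitely generated and virtually solvable. Let $\mb G$ be its Zariski closure and $\mb R$ the unipotent radical of $\mb G$. For a prime $p$, let $\mf d_p$ be the largest $\Q_p$-subspace in the $p$-adic closure of $\log(G\cap\mb R)$. This subspace is invariant under $G$, and it is zero for almost all $p$. For $g\in G$, let $\mf h_g$ be the Lie algebra of the Zariski closure of $G\cap C_{\mb G}(g)\mb R$.

\begin{thm}\label{thm:lin}
Let $G\leq\GL_n(\Q)$ be finitely generated and virtually solvable, and set $\theta=\operatorname{Ad}(g)-1$. Each of (a)--(d) holds if and only if
\begin{equation}\tag{L}
\theta(\mf h_g\otimes\Q_p)\cap\mf d_p=\theta(\mf d_p)\quad\text{for every prime }p.
\end{equation}
\end{thm}

For virtually polycyclic groups every $\mf d_p$ is zero, so Theorem \ref{thm:lin} contains the theorem of Remeslennikov and Formanek. Here are some further examples; details are in Section \ref{sec:ex}.

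\begin{ex}\label{ex:aff}
A finitely generated group of affine maps $z\mapsto az+b$ of a field is conjugacy separable whenever its group of linear parts has rank at most two. This includes Baumslag's group $\Z[x^{\pm1},(1+x)^{-1}]\rtimes\Z^2$. The statement fails in rank three.
\end{ex}

\begin{ex}\label{ex:tri}
The group of invertible upper triangular matrices over $\Z[1/m]$ is conjugacy separable. So is every finitely generated subgroup containing the unitriangular matrices, such as Abels's group.
\end{ex}

In general, conjugacy separability passes neither to finite extensions \cite{Gor} nor to finite index subgroups \cite{MM}. The groups considered here behave better.

\begin{cor}\label{cor:comm}
In both families, conjugacy separability passes to finite index subgroups. A finitely generated metabelian group with a conjugacy separable subgroup of finite index is conjugacy separable.
\end{cor}

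\begin{cor}\label{cor:pos}
A finitely generated metabelian group is conjugacy separable if it is abelian-by-cyclic, or has torsion commutator subgroup, or is linear over a field of positive characteristic.
\end{cor}

To apply our criteria to a whole group, one must quantify over its elements. The last theorem shows that this quantifier carries real Diophantine difficulty.

\begin{thm}\label{thm:H10}
Given a finite system of polynomial equations over $\Q$, one can effectively construct a finite presentation of a metabelian group, linear over $\Q$, which is conjugacy separable if and only if the system has no rational solution.
\end{thm}

Our arguments do not reach solvable groups that have both infinite rank and derived length greater than two.

\begin{prob}
Does Theorem \ref{thm:main} hold for finitely generated solvable linear groups over arbitrary fields?
\end{prob}

\subsection{About the proofs}

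Conjugacy in a metabelian group can be expressed in terms of units of commutative rings. This idea underlies Noskov's solution of the conjugacy problem \cite{Nos}. We compute the closure of an arbitrary finitely generated group of units, which gives correspondences
\[\text{classes in the closure of }g^G\ \leftrightarrow\ \cl(\Gamma_g)/\Gamma_g\ \leftrightarrow\ \text{divisible part of }\Lambda_g\text{ modulo a lattice}.\]
As in the polycyclic case, a theorem of Chevalley controls the units modulo nilpotent elements. We handle the remaining units with a logarithm that is a homeomorphism on a suitable ideal.

For Theorem \ref{thm:lin}, Chevalley's theorem reduces us to a subgroup whose torus part centralizes $g$. A form of the classical semisimple splitting (see \cite[Chapter 7]{Seg}) replaces this subgroup by a unipotent group with almost the same orbit through $g$. Strong approximation then expresses the closure of that orbit as a space of adelic double cosets. This space is a point if (L) holds and is infinite otherwise.

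\paragraph{Structure of the paper.} Section \ref{sec:back} collects the results we quote. Section \ref{sec:ex} applies the two criteria and proves Theorem \ref{thm:H10}. Section \ref{sec:units} studies groups of units. Sections \ref{sec:met} and \ref{sec:lin} prove Theorems \ref{thm:met} and \ref{thm:lin}, which together give Theorem \ref{thm:main}.

\section{Background}\label{sec:back}

We write $g^x=x^{-1}gx$ and $[g,x]=g^{-1}g^x$. For a group $W$ and an integer $k$, the subgroup generated by all $k$th powers is $W^k$.

\subsection{Profinite topologies}

The closure of $X\subseteq G$ in the profinite topology of $G$ is denoted $\cl(X)$. The next lemma is Minasyan's centralizer condition \cite[Section 3]{Min}. We include the short proof.

\begin{lem}\label{lem:cc}
Let $G$ be finitely generated and residually finite. Condition (c) is equivalent to the following: for every finite index $K\trianglelefteq G$, there is a finite index $K'\trianglelefteq G$ such that $[g,x]\in K'$ implies $x\in C_G(g)K$. Moreover, (d) holds if and only if (a) and (c) both hold.
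\end{lem}

\begin{proof}
The open subgroups $\{x\in\widehat G:[g,x]\in\widehat{K'}\}$ intersect in $C_{\widehat G}(g)$. By compactness, $C_{\widehat G}(g)$ lies in $C_G(g)\widehat K$ if and only if one of them does. An inclusion of open subgroups can be tested on $G$, which proves the first statement.

The condition says that $g^K$ is a neighborhood of $g$ in $g^G$. Conjugation is transitive on $g^G$ and permutes its finitely many $K$-orbits. So the condition holds exactly when these orbits are all open in $g^G$, or equivalently all closed in $g^G$. The second statement follows, since each finite index subgroup contains a normal one.
\end{proof}

Since (a) implies (b), each of our criteria will be proved once we show two things: if it holds, then so do (a) and (c); and if it fails, then so do (b) and (c).

\subsection{Finitely generated rings}

Let $R$ be a finitely generated commutative ring and $M$ a finitely generated $R$-module. The finite index submodules define the \emph{congruence topology} on $M$. We use $\cl$ for closures in this topology as well. The following facts are standard.
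\begin{enumerate}[(R1)]
\item $M$ is residually finite, and maximal ideals of $R$ have finite index. Hence every submodule of $M$ is closed and inherits its own congruence topology, and $R^\times$ is closed in $R$.
\item For some $m>0$, the module $M[1/m]$ is free over $\Z[1/m]$ \cite[Theorem 14.4]{Eis}.
\item If $R$ is reduced, then $R^\times$ is finitely generated \cite{Sam}.
\end{enumerate}
Similarly, finitely generated metabelian groups are residually finite and satisfy the maximal condition on normal subgroups (Hall; see \cite{Hall,LR}). Thus all their normal subgroups are closed, and the topology induced on a normal subgroup is defined by the invariant subgroups of finite index in it.

The next theorem is due to Chevalley \cite{Che} for number fields; see Bass \cite{Bas} for finitely generated rings. We recall a proof.

\begin{thm}\label{thm:chev}
If $R$ is reduced, then the congruence topology induces the full profinite topology on $R^\times$. In particular, every subgroup of $R^\times$ is closed in $R$.
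\end{thm}

\begin{proof}
First let $R$ be a ring of $S$-integers in a global field. An element of the closure of $(R^\times)^{2k}$ is a $2k$th power in almost every completion. By the Grunwald--Wang theorem \cite[Chapters IX, X]{AT}, it is a $k$th power in the field, and so it lies in $(R^\times)^k$. This closure is a closed subgroup of finite index, hence open. Thus $(R^\times)^k$ is open.

In general, let $u\in R^\times$ have infinite order. Then $u$ has infinite order under some homomorphism from $R$ to a global field. To see this, pass to a domain quotient in which $u$ has infinite order. If $u$ is algebraic over $\Q$, any homomorphism to $\ol\Q$ will do. Otherwise $u$ is transcendental over the prime field. Send it to a large integer, or to $t\in\mathbb F_p(t)$, and extend using \cite[Proposition 5.23]{AM}.

By (R3), finitely many such homomorphisms, together with one finite quotient of $R$, embed $R^\times$ in a product of $S$-unit groups and a finite group. The theorem follows, since a subgroup of a finitely generated abelian group inherits its full profinite topology.
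\end{proof}

\subsection{Unipotent groups}

Let $\mb U\leq\GL_n$ be a unipotent $\Q$-group, and let $\Ad$ be the ring of finite adeles of $\Q$. For $W\leq\mb U(\Q)$, we write $\ol W$ for the closure of $W$ in $\mb U(\Ad)$. We use the following facts; see \cite[Chapters 2, 7]{PR} and \cite[Chapter 6]{Seg}.
\begin{enumerate}[(U1)]
\item $\mb U(\Q)$ is dense in $\mb U(\Ad)$, and every $\mb U$-torsor over $\Q$ has a rational point.
\item $W$ has finite Pr\"ufer rank, so each $W^k$ has finite index. If $W_1\leq W$ and $W/W_1[W,W]$ has finite exponent, then $W_1$ has finite index in $W$.
\item If $W$ is Zariski dense, then $\ol W$ is open and $\ol W\cap\mb U(\Q)=W$. Moreover, $W^{\rm ab}\otimes\Q=\mb U^{\rm ab}(\Q)$.
\item Let $W\leq\GL_n(\Z[1/m])$ be Zariski dense in $\mb U$. The $p$-adic closure of $\log W$ contains a largest subspace $\mf d_p$. It is an ideal, it is zero for $p\nmid m$, and it is unchanged on passing to a finite index subgroup of $W$. The group $D=\prod_p\exp\mf d_p$ lies in $\ol W$, and $\ol W/D$ is compact.
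\end{enumerate}
The second assertion of (U2) follows by descending the lower central series. For finitely generated $W$, the first assertion of (U3) is strong approximation together with the congruence subgroup property; the general case follows by taking a directed union. For (U4), the set $\log W$ lies between its additive span and a fixed non-zero integer multiple of that span. The $p$-adic closure of the span is the sum of a subspace and a compact group.

\section{Examples}\label{sec:ex}

Before proving Theorems \ref{thm:met} and \ref{thm:lin}, we show how they are used. In the metabelian case, $q$ always denotes the image of $g$ in $Q$. In module notation, $[A,g]=(q-1)A$.

\subsection{Affine and triangular groups}

\begin{lem}\label{lem:rankone}
If $\Gamma_g$ has torsion-free rank at most one, then $\Lambda_g$ is finitely generated.
\end{lem}

\begin{proof}
If $U_g$ is finite, then $\Lambda_g=0$. Otherwise $U_g$ has finite index in $\Gamma_g$, so every element of $\Gamma_g$ is integral over $\Z$. Then $R_g$ is finitely generated as an abelian group.
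\end{proof}

Consider Example \ref{ex:aff}, with $A$ the subgroup of translations and $Q$ of rank at most two. If $q$ has infinite order, then Lemma \ref{lem:rankone} applies, because $\Gamma_g$ is a quotient of $Q/\langle q\rangle$. If $q=1$, then $R_g$ is zero or a subring of the field, so $\Lambda_g=0$. In the remaining case $g$ has finite order, so $R_g\otimes\Q=0$. Hence the group is conjugacy separable.

For rank three, take $G=A\rtimes Q$ with
\[A=\Z[\tfrac12,t,(1+t)^{-1},(1+t^2)^{-1}],\qquad Q=\langle2,\,1+t,\,1+t^2\rangle.\]
Let $g$ be the product of $q=1+t^2\in Q$ and $1\in A$. Then $M_g=\Z\oplus\Z[\frac12][t]/(t^2)$ and $\bar g=(1,1)$. It follows that $R_g=\Z\times\Z[\frac12][t]/(t^2)$ and $U_g=\langle(1,1+t)\rangle$. Thus $\Lambda_g=\Z[\frac12]t$, and the classes in $\cl(g^G)$ are indexed by $\Z[\frac12]/\Z$.

In Example \ref{ex:tri}, each $\mf d_p$ is either zero or all of $\operatorname{Lie}(\mb R)\otimes\Q_p$. Since $\theta(\mf h_g)\subseteq\theta(\operatorname{Lie}\mb R)$, condition (L) holds for every $g$.

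\subsection{Groups that encode rational points}

Let $E=\Q(i)$, $\pi=2+i$, and $\mathcal O=\Z[\pi^{\pm1}]=\Z[i,1/\pi]$. Since the conjugate prime $2-i$ is not inverted, $\mathcal O\cap\Q=\Z$.

\begin{lem}\label{lem:gauss}
Let $P$ be a finitely generated $\mathcal O$-submodule of an $E$-vector space, and let $L$ be a $\Q$-subspace of $\Q P$. The group $L\cap P$ is finitely generated if and only if $L\cap iL=0$.
\end{lem}

\begin{proof}
If $L\cap iL\neq0$, then $L\cap P$ contains a copy of $\mathcal O$. Otherwise a $\Q$-basis $\ell_1,\ldots,\ell_s$ of $L$ is independent over $E$. We have $P\cap EL\subseteq k^{-1}\sum\mathcal O\ell_j$ for some integer $k$, and so $L\cap P\subseteq k^{-1}\sum\Z\ell_j$.
\end{proof}

Let $V=\Z^r$, and let $C\colon V\times V\to\Z[i]^m$ be an alternating bilinear map. Subscripts denote extension of scalars. Set
\[Y=\operatorname{Sym}^2(V_{\mathcal O})\oplus\mathcal O^m,\qquad B(z,a)=(za,\,C(z,a)),\qquad A=V_{\mathcal O}\oplus Y,\]
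where $za$ is the product in the symmetric algebra. Let $Q=\langle\pi\rangle\times V$ act on $A$, with $\pi$ acting as a scalar and $z\in V$ acting by $(a,y)\mapsto(a,y+B(z,a))$. Define $G_C=A\rtimes Q$.

This group acts faithfully by affine maps on $A\otimes\Q$, so it is linear over $\Q$. If $A_0$ is defined like $A$ with $\Z[i]$ in place of $\mathcal O$, then $G_C$ is an ascending HNN extension of the finitely generated nilpotent group $A_0\rtimes V$. This gives an explicit finite presentation.

\begin{prop}\label{prop:GC}
The group $G_C$ fails to be conjugacy separable if and only if there are $z_0,z,z'\in V_\Q$ with $C(z,z_0)=iC(z',z_0)\neq0$.
\end{prop}

\begin{proof}
Write $g=q\cdot(a,y)$. If $q\notin V$, then $q-1$ is invertible on $A\otimes\Q$. So $Q$ acts trivially on $M_g\otimes\Q$, and $\Lambda_g=0$.

Suppose $q=z_0\in V$. Then $M_g=\langle z_0\rangle\oplus V_{\mathcal O}\oplus Y/B(z_0,V_{\mathcal O})$. Identify $R_g$ with $R_g\bar g$. The element $\pi$ acts semisimply on $M_g\otimes\Q$, while $z\in V$ acts unipotently with $(\log z)\bar g=B(z,a)$. So the span of $\log U_g$ is the image $L$ of $B(V_\Q,a)$ in $Y'=Y_E/B(z_0,V_E)$. The image of $R_g\bar g$ meets $Y'$ in a finitely generated $\mathcal O$-module. By Lemma \ref{lem:gauss}, $\Lambda_g$ is finitely generated if and only if $L\cap iL=0$.

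Suppose $L\cap iL\neq0$. Then there are $z,z'\in V_\Q$ and $a'\in V_E$ with
\[B(z-iz',a)=B(z_0,a'),\qquad B(z,a)\notin B(z_0,V_E).\]
In particular $(z-iz')a=z_0a'\neq0$. By unique factorization, $z_0$ is proportional to $z-iz'$ or to $a$. The first option gives $z\in\Q z_0$, contrary to the second condition above. Therefore $a=\lambda z_0\neq0$ for some $\lambda\in E$.

Whenever $a=\lambda z_0\neq 0$, we have
\[B(z,a)-B(z_0,\lambda z)=(0,\,2\lambda C(z,z_0))\quad\text{for all }z\in V_\Q.\]
Also $0\oplus E^m$ embeds in $Y'$. So $L$ is identified with $2\lambda C(V_\Q,z_0)\subseteq E^m$. The proposition now follows from Theorem \ref{thm:met}; for the ``if'' direction, scale $z_0$ into $V$ and take $a=z_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:H10}]
After adding variables and homogenizing, the question is whether given quadratic forms $f_j$ in $v_0,\ldots,v_n$ have a common rational zero with $v_0\neq0$. Regard $f_j$ as the linear form on symmetric matrices with $f_j(vv^T)=f_j(v)$. Take $V=(\Z^{n+1})^3$, and write $z\wedge w=zw^T-wz^T$. Let $\mathcal W$ be the space of rational matrices
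\[\begin{pmatrix}0&X&X'\\-X&0&0\\-X'&0&0\end{pmatrix}\]
in which $X$ and $X'$ are symmetric and are annihilated by every $f_j$. Choose integral linear forms $\ell_1,\ldots,\ell_{m-1}$ on skew matrices whose common kernel is $\mathcal W$. Let $\ell_m=X_{00}+iX'_{00}$, where $X$ and $X'$ are the blocks in positions $(1,2)$ and $(1,3)$. Define $C(z,w)=(\ell_j(z\wedge w))_{j=1}^m$.

Suppose $C(z,z_0)=iC(z',z_0)\neq0$. The first $m-1$ coordinates of $C$ take rational values, so they vanish here. Thus $z\wedge z_0\in\mathcal W$, with $X_{00}$ or $X'_{00}$ non-zero. Since $z\wedge z_0$ has rank two, both $X$ and $X'$ have rank at most one. One of them is therefore a non-zero multiple of $vv^T$ with $v$ rational and $v_0\neq0$. This $v$ is a solution.

Conversely, given a solution $v$, take $z_0=(v,0,0)$, $z'=(0,v,0)$, and $z=(0,0,v)$. Then $C(z',z_0)=(0,\ldots,0,-v_0^2)$ and $C(z,z_0)=iC(z',z_0)$. Now apply Proposition \ref{prop:GC}.
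\end{proof}

\section{Closures of groups of units: logarithms}\label{sec:units}

Let $R$ be a finitely generated commutative ring with nilradical $\mf n$, and let $\Gamma\leq R^\times$ be finitely generated. Set $U=\Gamma\cap(1+\mf n)$. Let $\Lambda$ be the intersection, in $R\otimes\Q$, of the image of $R$ with the span of $\log U$. Put $d_p=\operatorname{rank}\Lambda-\dim\Lambda/p\Lambda$. Our goal is the following.

\begin{thm}\label{thm:units}
The group $\cl(\Gamma)/\Gamma$ is isomorphic to $\bigoplus_p(\Q_p/\Z_p)^{d_p}$, and almost all $d_p$ are zero. Moreover, the following are equivalent: $\Gamma$ is closed; $\Lambda$ is finitely generated; every finite index subgroup of $\Gamma$ is open in $\Gamma$.
\end{thm}

We start with the additive version.

\begin{lem}\label{lem:add}
Let $J$ be a finitely generated $R$-module without $\Z$-torsion. Let $L\leq J$ be a finitely generated subgroup of rank $r$, and set $L^*=J\cap\Q L$ and $e_p=r-\dim L^*/pL^*$. Then $\cl(L)/L\cong\bigoplus_p(\Q_p/\Z_p)^{e_p}$, and almost all $e_p$ are zero. All of them are zero if and only if $L^*$ is finitely generated. If $e_p>0$, then $pL$ is not open in $L$.
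\end{lem}

\begin{proof}
Let $P$ be the intersection of $J$ with any finite-dimensional subspace of $J\otimes\Q$. The subgroup $kP=P\cap kJ$ is closed in $P$ by (R1), and it has finite index. So $P$ inherits its full profinite topology. By (R2), $P[1/m]$ is finitely generated over $\Z[1/m]$.

For $x\in J\setminus L^*$, apply this to $P=J\cap(\Q L+\Q x)$. The group $P/L^*$ embeds in $\Z[1/m]$, which is residually finite, so $x\notin\cl(L)$. Taking $P=L^*$ now gives
\[\cl(L)=\bigcap_k(L+kL^*).\]
The torsion group $L^*/L$ has finite rank and involves finitely many primes. It is therefore the sum of a finite group and finitely many Pr\"ufer groups, and $\cl(L)/L$ is its divisible part. The snake lemma for multiplication by $p$ on $0\to L\to L^*\to L^*/L\to0$ shows that $\Q_p/\Z_p$ occurs exactly $e_p$ times.

Finally, $L/(L\cap kL^*)$ embeds in $L^*/kL^*$, so its $p$-rank is at most $r-e_p$. If $e_p>0$, then $pL$ cannot contain any $L\cap kL^*$.
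\end{proof}

\begin{lem}\label{lem:red}
We have $\cl(\Gamma)=\Gamma\cdot\cl(U)$.
\end{lem}

\begin{proof}
Let $x\in\cl(\Gamma)$. The image of $\Gamma$ in $R/\mf n$ is closed by Theorem \ref{thm:chev}. After multiplying by an element of $\Gamma$, we may assume $x\in1+\mf n$. Let $I$ be an ideal of finite index, and choose $k$ with $\Gamma^k\subseteq1+I$. By Theorem \ref{thm:chev}, there is a finite index ideal $I'\supseteq\mf n$ with $\Gamma\cap(1+I')\subseteq\Gamma^kU$. Choose $\gamma\in\Gamma$ congruent to $x$ modulo $I\cap I'$. Then $\gamma\in\Gamma^kU$, so $x\in U+I$. Hence $x\in\cl(U)$. The other inclusion is clear.
\end{proof}

Choose $c$ with $\mf n^c=0$. Choose a positive multiple $e$ of $c!$ that annihilates the $\Z$-torsion ideal of $R$, and put $J=e\mf n$. The ideal $eR$ has no $\Z$-torsion, so $J$ embeds in $R\otimes\Q$.

\begin{lem}\label{lem:log}
The logarithm is an isomorphism of topological groups $1+J\to J$.
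\end{lem}

\begin{proof}
Let $\mf a\subseteq\mf n$ be an ideal. For $x\in\mf a$ and $1\leq j<c$, the element $(ex)^j/j!$ lies in $e\mf a$, because $j!$ divides $e^{j-1}$. Hence $\log$ and $\exp$ are inverse isomorphisms between $1+e\mf a$ and $e\mf a$. As $\mf a$ runs over the ideals of finite index in $\mf n$, the ideals $e\mf a$ run over the finite index submodules of $J$. By (R1), these form a neighborhood basis of $0$ in $J$, and the groups $1+e\mf a$ form one of $1$ in $1+J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:units}]
Filtering by the ideals $\mf n^j+J$ shows that $(1+\mf n)/(1+J)$ has finite exponent. So $U_0=\Gamma\cap(1+J)$ has finite index in $U$. Lemma \ref{lem:red} gives $\cl(\Gamma)=\Gamma\cdot\cl(U_0)$. Since $1+J$ is closed, $\Gamma\cap\cl(U_0)=U_0$. With $L=\log U_0$, Lemma \ref{lem:log} therefore gives
\[\cl(\Gamma)/\Gamma\cong\cl(U_0)/U_0\cong\cl(L)/L.\]
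If $x\in R$ is nilpotent in $R\otimes\Q$, then $ex\in\mf n$. Hence $e^2\Lambda\subseteq L^*\subseteq\Lambda$. Thus $L^*$ has finite index in $\Lambda$, and $e_p=d_p$ for all $p$. Lemma \ref{lem:add} now yields the first assertion, and shows that $\Gamma$ is closed exactly when $\Lambda$ is finitely generated.

A finite index subgroup of $\Gamma$ defines the same group $\Lambda$. If $\Lambda$ is finitely generated, such a subgroup is therefore closed, and hence open in $\Gamma$. If not, then $U_0^p$ is not open in $U_0$ for some $p$, by Lemmas \ref{lem:add} and \ref{lem:log}. In that case $\Gamma$ does not carry its full profinite topology.
\end{proof}

\section{Classes in metabelian groups: orbits of units}\label{sec:met}

Let $G$ be finitely generated and metabelian, with the notation of Theorem \ref{thm:met}. The map $a\mapsto[g,a]$ is a module homomorphism from $A$ onto $[A,g]$. Hence $g^A=g[A,g]$, and the kernel of $G\to\Gamma_g$ is $C_G(g)A$.

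\begin{lem}\label{lem:classes}
The conjugacy classes in $\cl(g^G)$ are in bijection with $\cl(\Gamma_g)/\Gamma_g$.
\end{lem}

\begin{proof}
For $h\in gA$ we have $[A,h]=[A,g]$. So $h^G$ is the full preimage in $G$ of the orbit $Q\bar h\subseteq M_g$. The map $G\to G/[A,g]$ is continuous and open. Its target contains $M_g$ as a closed subgroup carrying the congruence topology. By (R1), the map $r\mapsto r\bar g$ is a homeomorphism from $R_g$ onto a closed submodule of $M_g$.

It follows that $\cl(g^G)$ is the preimage of $\cl(\Gamma_g)\bar g$. This set lies in the closed coset $gA$, so its conjugacy classes correspond to the $\Gamma_g$-orbits on $\cl(\Gamma_g)$.
\end{proof}

\begin{lem}\label{lem:cent}
Condition (c) holds if and only if every finite index subgroup of $\Gamma_g$ is open in $\Gamma_g$.
\end{lem}

\begin{proof}
We use Lemma \ref{lem:cc}. All subgroups called $K$, $K_1$, or $K'$ are normal and of finite index in $G$.

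Assume (c). Every finite index subgroup of $\Gamma_g$ is the image of some $K$; let $K'$ be as in Lemma \ref{lem:cc}. Suppose that $x\bar g-\bar g$ lies in the image of $K'\cap\langle g\rangle A$, which is an open submodule of $M_g$. Then $g^x\in g^aK'$ for some $a\in A$. Thus $[g,xa^{-1}]\in K'$, and $x\in C_G(g)KA$. So the image of $K$ is open.

Conversely, fix $K$. The normal subgroup $[A\cap K,g]$ has finite index in $[A,g]$, so there is $K_1\leq K$ with $K_1\cap[A,g]\leq[A\cap K,g]$. The image of $K_1$ in $\Gamma_g$ is open. Hence there is $K'\leq K_1$ such that $[g,x]\in K'$ implies $x=cay$, with $c\in C_G(g)$, $a\in A$, and $y\in K_1$. In that case $[g,a]\in K_1$, so $[g,a]=[g,b]$ for some $b\in A\cap K$. Then $ab^{-1}$ centralizes $g$, and $x\in C_G(g)K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:met}]
Apply Theorem \ref{thm:units} to $\Gamma_g\leq R_g^\times$. Lemma \ref{lem:classes} gives the stated bijection. If $\Lambda_g$ is finitely generated, Lemmas \ref{lem:classes} and \ref{lem:cent} give (a) and (c). Otherwise, they show that (b) and (c) fail.
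\end{proof}

\subsection{Corollaries to Theorem \ref{thm:met}}

\begin{proof}[Proof of Corollary \ref{cor:comm}]
The first statement is the implication from (a) to (d) in Theorem \ref{thm:main}. For the second, we may therefore assume that the conjugacy separable subgroup $K$ is normal. Given $g\in G$, choose $k>0$ with $h=g^k\in K$. Then $h^G$ is a finite union of closed sets, so $\Lambda_h$ is finitely generated. It suffices to show $\Lambda_g\subseteq\Lambda_h$.

Put $\sigma=1+q+\cdots+q^{k-1}$. The natural map $M_h\to M_g$ sends $\bar h$ to $k\bar g$. Its kernel $(q-1)A/(q^k-1)A$ is annihilated by $\sigma$, and $\sigma$ acts as $k$ on $R_h\bar h$. Hence $R_g$ and $R_h$ become the same quotient of $\Z Q$ after $\Z$-torsion is factored out.

Finally, $[h,x]=\sigma[g,x]$ in $A$ for every $x\in G$. If $(x-1)^j[g,x]\in(q-1)A$, then $(x-1)^j[h,x]\in(q^k-1)A$. So an element of $Q$ that is unipotent in $R_g$ is unipotent in $R_h$. This proves the inclusion.
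\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pos}]
The abelian-by-cyclic case follows from Lemma \ref{lem:rankone}. If $A=[G,G]$ is torsion, then $Q$ acts trivially on $M_g\otimes\Q$, so $\Lambda_g=0$. A metabelian linear group in positive characteristic has a triangularizable subgroup of finite index. That subgroup has torsion commutator subgroup, so Corollary \ref{cor:comm} applies.
\end{proof}

\section{Classes in rational matrix groups: invariant subspaces}\label{sec:lin}

Let $G\leq\GL_n(\Z[1/m])$ be finitely generated and virtually solvable, and fix $g\in G$. The identity component $\mb G^\circ$ is solvable, so $\mb G^\circ/\mb R$ is a torus. Set
\[\mb C=C_{\mb G^\circ}(g),\qquad\mb B=\mb C\mb R.\]
Let $\mb H$ be the identity component of the Zariski closure of $G\cap\mb B$, and put $\mb U=\mb H\cap\mb R$. The Lie algebra of $\mb H$ is $\mf h_g$.

Fix any finite index normal subgroup $G_0$ of $G$ contained in $\mb G^\circ$, and set
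\[N=G_0\cap\mb R,\qquad H=G_0\cap\mb H.\]
Then $H$ is Zariski dense in $\mb H$ and has finite index in $G_0\cap\mb B$. Since $\mb H\leq\mb C\mb R$, we have $g^H\subseteq gN$. The Zariski closure $\mb N$ of $N$ lies in $\mb U$. The group $\mb G^\circ/\mb N$ is commutative, because $G_0/N$ is.

Each $G/N^k$ is virtually polycyclic, so all its subgroups are closed. In particular, $N$ is closed in $G$, and the subgroups $N^k$ define the induced topology on $N$.

Let $D_p=\exp\mf d_p$ and $D=\prod_pD_p$, as in (U4) for $N$. By Zariski density, $D_p$ is normal in $\mb G(\Q_p)$. Finally, set
\[\mb Z=C_{\mb U}(g),\qquad Y_p=\{y\in\mb U(\Q_p):[g,y]\in D_p\}.\]
Both $Y_p$ and its subgroup $\mb Z(\Q_p)D_p$ are groups of $\Q_p$-points of unipotent algebraic groups.

\begin{lem}\label{lem:torus}
We have $\mb H=\mb S\ltimes\mb U$ for a $\Q$-torus $\mb S$ centralizing $g$. Condition (L) holds if and only if $Y_p=\mb Z(\Q_p)D_p$ for all $p$.
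\end{lem}

\begin{proof}
A closed subgroup of the commutative group $\mb G^\circ/\mb N$ is the product of its semisimple and unipotent parts. Since $\mb H\leq\mb C\mb R$, the semisimple part of $\mb H/\mb N$ lies in $\mb C\mb N/\mb N$. Thus $\mb H=(\mb C\cap\mb H)\mb U$, and we may take $\mb S$ to be a maximal $\Q$-defined torus of $\mb C\cap\mb H$.

Let $\mf u_p=\operatorname{Lie}(\mb U)\otimes\Q_p$. Then $\theta(\mf h_g\otimes\Q_p)=\theta(\mf u_p)$. Regarding $\theta$ as an endomorphism of $\mf u_p$, the Lie algebras of $Y_p$ and $\mb Z(\Q_p)D_p$ are $\theta^{-1}(\mf d_p)$ and $\ker\theta+\mf d_p$. These agree exactly when $\theta(\mf u_p)\cap\mf d_p=\theta(\mf d_p)$.
\end{proof}

\subsection{Removing the torus}

\begin{lem}\label{lem:step1}
We have $\cl(g^{G_0})=\bigcup_{y\in G_0}\cl(g^H)^y$.
\end{lem}

\begin{proof}
Suppose $g^{x_k}\to h\in G$ with $x_k\in G_0$. We may assume that $x_k$ converges in $\widehat G$. For $p\nmid m$, it then converges in $\GL_n(\Z_p)$ to an element of $\mb G^\circ(\Q_p)$ conjugating $g$ to $h$. So $h$ is a rational point of the orbit $g^{\mb G^\circ}\cong\mb C\backslash\mb G^\circ$. The projection $\rho$ of $\mb G^\circ$ onto the torus $\mb T=\mb G^\circ/\mb B$ factors through this orbit. The image of $h$ is a point $t\in\mb T(\Q)$, and $\rho(x_k)\to t$ in $\mb T(\Q_p)$ for all $p\nmid m$.

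Embed $\mb T$ in some $\GL_d$ over $\Q$. Let $R$ be the ring generated by $\rho(G_0)$, $t^{\pm1}$, and $1/m'$, where $m'$ is a multiple of $m$ chosen so that $R\subseteq M_d(\Z[1/m'])$. This ring is commutative and reduced, and it is a finitely generated $\Z[1/m']$-module. So $\rho(x_k)\to t$ in its congruence topology.

By Theorem \ref{thm:chev}, $t=\rho(y)$ for some $y\in G_0$, and $\rho(x_ky^{-1})\to1$ in the profinite topology of $\rho(G_0)$. Let $K\leq G_0$ be normal and of finite index in $G$. For large $k$ we have $x_ky^{-1}\in(G_0\cap\mb B)K$, and hence $h^{y^{-1}}\in g^{G_0\cap\mb B}K$. Thus $h^{y^{-1}}\in\cl(g^{G_0\cap\mb B})$. This last set is a finite union of $G_0$-conjugates of $\cl(g^H)$. The other inclusion is clear.
\end{proof}

Write $x=s(x)u(x)$ for $x\in\mb H(\Q)$, with $s(x)\in\mb S(\Q)$ and $u(x)\in\mb U(\Q)$. Then $g^x=g^{u(x)}$. The group $\Sigma=s(H)$ is finitely generated, since $H/N$ is. For a finite set $F\subseteq\mb U(\Q)$, define
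\[\wt H=\langle H,\Sigma,F\rangle,\qquad\wt W=\wt H\cap\mb U,\]
so that $\wt H=\Sigma\ltimes\wt W$.

\begin{lem}\label{lem:step2}
There is a finite index subgroup $W$ of $\wt W$, normal in $\wt H$, with
\[g^W\subseteq g^H\subseteq g^{\wt H}=g^{\wt W}.\]
The group $W$ is Zariski dense in $\mb U$, its closure $\ol W$ contains $D$, and $\ol W/D$ is compact.
\end{lem}

\begin{proof}
We first show that $N$ has finite index in $\wt N=\wt H\cap\mb N$. The group $\wt H$ lies in a group $G^+$ generated by $G_0$ and finitely many elements of $\mb U(\Q)$. Put $N^+=G^+\cap\mb N$. As $G^+$ is finitely generated and $G^+/N^+$ is abelian, $(N^+)^{\rm ab}$ is a Noetherian $G^+/N^+$-module. So its $\Z$-torsion has finite exponent. Its torsion-free quotient embeds in $\mb N^{\rm ab}(\Q)$ by (U3).

The ring generated by the action of $G^+$ on $\mb N^{\rm ab}(\Q)$ is commutative. It is a finite module over the ring generated by $G_0$, because the extra generators are unipotent. The image of $N^+$ is therefore a finitely generated $G_0$-module, and the image of $N$ is a submodule with the same $\Q$-span. Hence $N^+/N[N^+,N^+]$ has finite exponent. By (U2), $N$ has finite index in $N^+$, and so in $\wt N$.

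Choose $k$ such that $N_1=\wt N^k$ lies in $N$. The group $\wt H/N_1$ is finitely generated with finite commutator subgroup, so its center has finite index. Let $H_1$ consist of the $x\in H$ for which both $x$ and $s(x)$ are central modulo $N_1$. It has finite index in $H$, and $u$ induces a homomorphism $H_1\to\wt W/N_1$. Since $u(xn)=u(x)n$ for $n\in N_1$, the set $u(H_1)$ is a subgroup of $\wt W$ containing $N_1$.

The image of $u(H_1)$ in the vector group $\mb U/\mb N$ is Zariski dense. It therefore has finite index in the finitely generated group $\wt W/\wt N$. Thus $u(H_1)$ has finite index in $\wt W$ and is Zariski dense in $\mb U$. Take $W=\wt W^j\leq u(H_1)$ for a suitable $j$. The inclusions of orbits follow from $g^x=g^{u(x)}$.

Finally, $W\cap\mb N$ is commensurable with $N$. So its adelic closure contains $D$ with compact quotient, by (U4). The group $W$ is the product of $W\cap\mb N$ and finitely many cyclic unipotent groups, each of which has compact adelic closure. This proves the last assertion.
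\end{proof}

\subsection{Orbits of unipotent groups}

\begin{prop}\label{prop:step3}
Let $W$ be as in Lemma \ref{lem:step2}. Then $\cl(g^W)\subseteq g^{\mb U(\Q)}$. If (L) holds, then $g^W$ is closed. If (L) fails, then $\cl(g^W)$ is a union of infinitely many $W$-orbits.
\end{prop}

\begin{proof}
Since $g^W\subseteq gN$, its closure is $\bigcap_kg^WN^k$. By (U3), the group $\ol{N^k}$ is open in $\mb N(\Ad)$ and its rational points are $N^k$. Hence
\[g^WN^k=g\mb N(\Q)\cap g^{\ol W}\,\ol{N^k}.\]
The groups $\ol{N^k}/D$ form a neighborhood basis of the identity in the profinite group $\ol N/D$. The image of $g^{\ol W}$ modulo $D$ is compact. Intersecting over $k$ gives
\[\cl(g^W)=g\mb N(\Q)\cap g^{\ol W}D.\]
Let $h$ belong to this set. At a prime with $D_p=1$, we find $h\in g^{\mb U(\Q_p)}$. So the elements of $\mb U$ conjugating $g$ to $h$ form a $\mb Z$-torsor over $\Q$. By (U1), $h\in g^{\mb U(\Q)}$.

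Let $Y=\{y\in\mb U(\Ad):[g,y]\in D\}$. For $x\in\mb U(\Q)$, we have shown that $g^x\in\cl(g^W)$ if and only if $x\in Y\ol W$. Now consider the map
\[\mb Z(\Q)\backslash\mb U(\Q)/W\longrightarrow\mb Z(\Ad)\backslash\mb U(\Ad)/\ol W.\]
It is surjective because $\ol W$ is open and $\mb U(\Q)$ is dense. For injectivity, let $x'=zxw$ with $x,x'$ rational, $z\in\mb Z(\Ad)$, and $w\in\ol W$. By (U1), there is $z'\in\mb Z(\Q)$ with $z\in z'x\ol Wx^{-1}$. Then $(z'x)^{-1}x'\in\ol W\cap\mb U(\Q)=W$, as required.

The $W$-orbits in $\cl(g^W)$ therefore correspond to the double cosets
\[\mb Z(\Ad)D\backslash Y/(Y\cap\ol W).\]
If (L) holds, then $Y=\mb Z(\Ad)D$ by Lemma \ref{lem:torus}, and there is one double coset. Conversely, suppose there are finitely many. Since $(Y\cap\ol W)/D$ is compact, each space $\mb Z(\Q_p)D_p\backslash Y_p$ is then compact. But a proper algebraic subgroup of $Y_p$ lies in the kernel of a continuous homomorphism onto $\Q_p$. So $Y_p=\mb Z(\Q_p)D_p$ for all $p$, and (L) holds.
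\end{proof}

\subsection{Proof of Theorems \ref{thm:lin} and \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:lin}]
Suppose (L) holds, and take $F=\emptyset$. By Lemma \ref{lem:step2}, $g^H$ is the union of the sets $(g^W)^x=(g^x)^W$ for $x\in H$. These are $W$-orbits in $g^{\wt W}$, so there are finitely many of them. Each is closed by Proposition \ref{prop:step3}. Thus $g^H$ is closed, and so is $g^{G_0}$ by Lemma \ref{lem:step1}. Since $G_0$ can be chosen inside any finite index subgroup, (d) holds.

Now suppose (L) fails. We show that (b) and (c) fail.

\smallskip\noindent\textbf{Condition (b).} If two elements of $g^{\mb U(\Q)}$ are conjugate by $y\in G_0$, then $y\in\mb B$. So each conjugacy class of $G$ meets $g^{\mb U(\Q)}$ in finitely many $H$-orbits. If (b) held, there would be a finite set $F\subseteq\mb U(\Q)$ with
\[\cl(g^G)\cap g^{\mb U(\Q)}\subseteq\bigcup_{x\in F}(g^x)^H.\]
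Apply Lemma \ref{lem:step2} with this $F$. Then $\cl(g^W)\subseteq g^{\wt H}=g^{\wt W}$, which is a finite union of $W$-orbits. This contradicts Proposition \ref{prop:step3}.

\smallskip\noindent\textbf{Condition (c).} Take $F=\emptyset$, and choose $p$ with $Y_p\neq\mb Z(\Q_p)D_p$. There are elements $y\in Y_p\setminus\mb Z(\Q_p)D_p$ arbitrarily close to the identity. Regard such an element as an adelic point whose other coordinates are trivial, and choose it in $\ol W$. Let $w_k\in W$ converge to $y$. Since $[g,y]\in D$, we have $g^{w_k}\to g$ in the profinite topology of $G$.

Assume (c). By Lemma \ref{lem:cc}, we can write $g^{w_k}=g^{x_k}$ with $x_k\to1$ in $G$. For large $k$ we have $x_k\in G_0$, and hence $x_k\in G_0\cap\mb B$. Every finite index subgroup of $G_0\cap\mb B$ contains some $N^j$, so it is closed in $G$ and open in $G_0\cap\mb B$. In particular, for each $j$, the elements $x_k$ eventually lie in $H\cap\Sigma\wt W^j$. That is, $u(x_k)\in\wt W^j$.

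The image of $\wt W$ in $\mb U(\Q_p)/D_p$ has profinite closure, so $u(x_k)\to1$ in this quotient. The elements $w_ku(x_k)^{-1}$ lie in $\mb Z(\Q)$ and converge to $y$ modulo $D_p$. Since $\mb Z(\Q_p)D_p$ is closed, it contains $y$. This is a contradiction.
\end{proof}

Theorem \ref{thm:main} follows at once from Theorems \ref{thm:met} and \ref{thm:lin}.

\end{document}
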